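\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Logarithmic Forms and Singularities of Cox Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brown's theorem that the Cox ring of a complex log Fano
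variety is log terminal, and is Gorenstein and canonical if the variety is smooth
and Fano. We write down a pluricanonical form on the spectrum of the ring and read
off a bound for every discrepancy.
\end{abstract}
\maketitle

\section{Introduction}

A Cox ring gathers the linear systems on a projective variety into a single graded
algebra. For a smooth toric variety this algebra is a polynomial ring \cite{Cox}.
For other Fano varieties it is singular, but only mildly so. The purpose of this
paper is to explain this by an elementary computation.

\begin{definition}\label{coxring}
Let $D_1,\ldots,D_r$ be Weil divisors on a normal projective variety $X$ over a
field $k$. For $a\in\Z^r$ write $D_a=\sum a_iD_i$ and $t^a=\prod t_i^{a_i}$, and set
\[
R(X;D_1,\ldots,D_r)=\bigoplus_{a\in\Z^r}H^0(X,\cO_X(D_a))\,t^a
\subset k(X)[t_1^{\pm1},\ldots,t_r^{\pm1}].
\]
If $\Cl(X)$ is finitely generated and the $D_i$ give a basis of it modulo torsion,
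this ring is called a Cox ring and is written $\Cox(X;D_1,\ldots,D_r)$, or
$\Cox(X)$ when there is no torsion.
\end{definition}

In a pair $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective
$\Q$-divisor, and $K_X+\Delta$ is $\Q$-Cartier. A projective pair is \emph{log Fano}
if it is klt with $-(K_X+\Delta)$ ample, and \emph{log Calabi-Yau} if it is lc with
$K_X+\Delta\sim_\Q0$. We reprove the main theorem of \cite{Brown}.

\begin{theorem}[Brown]\label{main}
Suppose that $(X,\Delta)$ is a $\Q$-factorial log Fano pair over $\C$ and that
$D_1,\ldots,D_r$ give a basis of $\Cl(X)$ modulo torsion.
\begin{enumerate}
\item $\Cox(X;D_1,\ldots,D_r)$ is normal, log terminal, and Cohen-Macaulay.
\item If $X$ is smooth and $-K_X$ is ample, then $\Cox(X)$ is Gorenstein and its
singularities are canonical.
\end{enumerate}
\end{theorem}

Brown argues by induction on the Picard number, running a minimal model program on
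a $\mathbb P^1$ bundle at each step. Gongyo, Okawa, Sannai, and Takagi \cite{GOST}
obtained (1), together with a converse, by reduction modulo $p$.

The shortest earlier proof that we know, and the closest to ours, is that of
Kawamata and Okawa \cite{KO}. They put a boundary on a vector bundle built from $r$
ample line bundles and contract the bundle to an affine variety. Using results of
Hu and Keel \cite{HK}, they show that the spectrum of a Cox ring of Cartier divisors
is $\Q$-factorial and maps to this variety by a small birational morphism. The ring
of Definition \ref{coxring} is then reached by a finite cover, which must be shown
to be \'etale in codimension one. Their method, like Brown's, also gives the
following.

\begin{theorem}[Brown, Kawamata--Okawa]\label{maincy}
Suppose that $(X,\Delta)$ is a log Calabi-Yau pair over $\C$, that $X$ is a
$\Q$-factorial Mori Dream Space, and that $D_1,\ldots,D_r$ give a basis of $\Cl(X)$
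modulo torsion. Then $\Cox(X;D_1,\ldots,D_r)$ is normal and log canonical.
\end{theorem}

Our proof takes place on the spectrum $Z$ of the given ring. A member of $|-mK_X|$
is both the zero divisor of an element $s$ of the ring and the polar divisor of an
$m$-canonical form
$g\,(\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n})^{m}$ on $X$. We check that
\[
\Omega=s\,g\,\Bigl(\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}\wedge
\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_r}{t_r}\Bigr)^{m}
\]
has no zeros or poles on $Z$. The form in parentheses has at most a simple pole
along any divisor. So a divisorial valuation $v$ over $Z$ has log discrepancy at
least $(v(s)+v(g))/m$. Here $v(s)\geq0$ because $s$ is regular, and for suitable
choices $v(g)$ is a nonnegative multiple of a log discrepancy of $(X,\Delta)$.

This argument needs no auxiliary bundle, contraction, finite cover, GIT, or
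resolution of singularities, and it works in every characteristic once the ring is
finitely generated (Theorem \ref{sing}). Three outside facts are quoted, all in the
last section: finite generation, which the proofs above also take from \cite{BCHM},
the Cohen-Macaulay property of log terminal singularities, and the freeness of the
Picard group of a smooth Fano variety.

The ingredients are known, and our contribution is the way they are combined. Lemma
\ref{charts} is the usual description of $Z$ in codimension one; see
\cite{HK,EKW} and \cite[\S1.6]{ADHL}. Lemma \ref{form} is an explicit counterpart of
the computations of the canonical class by Hashimoto and Kurano \cite{HaKu} and by
Petersen and S\"u\ss{} \cite{PS}. Liendo and S\"u\ss{} \cite{LS} used the latter,
together with a toroidal desingularization, to study log terminality of varieties
with a torus action. The idea of restricting a divisorial valuation from $k(X)(t)$
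to $k(X)$ and comparing log discrepancies is borrowed from the work of Boucksom,
Hisamoto, and Jonsson on test configurations \cite[\S4]{BHJ}.

Section \ref{rings} proves that $Z$ is normal and constructs $\Omega$. Section
\ref{singularities} bounds the discrepancies, and section \ref{mds} deduces Theorems
\ref{main} and \ref{maincy}.

\section{Multisection Rings}\label{rings}

In this section and the next, $X$ is a normal projective variety of dimension $n$
over an algebraically closed field $k$. We fix Weil divisors $D_1,\ldots,D_r$, put
$R=R(X;D_1,\ldots,D_r)$ and $Z=\Spec R$, and assume that
\begin{enumerate}
\item[(a)] $R$ is a finitely generated $k$-algebra;
\item[(b)] some $D_a$ is an ample Cartier divisor;
\item[(c)] $-mK_X\sim D_b$ for some $m>0$ and $b\in\Z^r$.
\end{enumerate}

A \emph{monomial} is an element $z=ft^a$ with $f\in k(X)^*$. Attach to it the
divisor $[z]=\dv(f)+D_a$ on $X$. Then $[zz']=[z]+[z']$, and $R$ is spanned by the
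monomials with $[z]\geq0$. For a monomial $h\in R$ put $X_h=X\setminus\Supp[h]$ and
$Z_h=\Spec R[1/h]$. Call $h$ \emph{trivializing} if $X_h$ is smooth and affine and
each $D_i$ is principal on it, say $D_i=\dv(\phi_i)$ on $X_h$.

\begin{lemma}\label{charts}
If $h$ is trivializing, then $Z_h=X_h\times\Gm^r$, with coordinates $u_i=t_i/\phi_i$
on the torus. The variety $Z$ is normal with function field $k(X)(t_1,\ldots,t_r)$,
and every prime divisor of $Z$ meets $Z_h$ for some trivializing $h$.
\end{lemma}

\begin{proof}
A monomial $z$ lies in $R[1/h]$ exactly when $[z]+j[h]\geq0$ for large $j$, that is,
when $[z]$ is effective on $X_h$. Since $[u_i]=0$ on $X_h$, we get
$R[1/h]=\cO(X_h)[u_1^{\pm1},\ldots,u_r^{\pm1}]$.

A smooth point $x\in X$ has a smooth neighborhood $V$ on which the $D_i$ are
principal. By (b), some ample effective divisor $[h]$ contains $X\setminus V$ and
misses $x$, and this $h$ is trivializing. Thus the sets $X_h$ with $h$ trivializing
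cover the smooth locus of $X$. As $X$ is normal, a divisor that is effective on all
of them is effective. Therefore
\[
R=\bigcap_{h\text{ trivializing}}R[1/h],
\]
and $R$ is normal with the stated fraction field. Finally let $P$ be a prime divisor
of $Z$. Since $Z$ is affine, $\cO_Z(P)$ is globally generated, so some rational
function has a pole along $P$ and no other poles. This function is not in $R$, hence
not in some $R[1/h]$, and then $P$ meets $Z_h$.
\end{proof}

For a tuple $f=(f_1,\ldots,f_d)$ of nonzero rational functions, write
$\dlog f=\frac{df_1}{f_1}\wedge\cdots\wedge\frac{df_d}{f_d}$. Powers of forms are
tensor powers.

\begin{lemma}\label{form}
Let $m$ and $b$ be as in \textup{(c)}, let $N\sim-mK_X$ be a divisor, and let $\eta$
be a nonzero rational $n$-form on $X$. Choose $g\in k(X)^*$ with
$\dv(g\eta^m)=-N$, and a monomial $s=ft^b$ with $[s]=N$. Then
\[
\Omega=s\,g\,(\eta\wedge\dlog t)^m
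\]
has divisor zero on $Z$. In particular $mK_Z\sim0$.
\end{lemma}

\begin{proof}
By Lemma \ref{charts} it is enough to compute on $Z_h=X_h\times\Gm^r$ for $h$
trivializing. Let $p$ be the projection to $X_h$. We have $t_i=\phi_iu_i$, and
$\eta\wedge d\phi_i=0$ because it is an $(n+1)$-form on $X$. So
$\eta\wedge\dlog t=\eta\wedge\dlog u$, which has divisor $p^*\dv(\eta)$. The function
$s=f\phi^bu^b$ has divisor $p^*[s]$. Hence
$\dv(\Omega)=p^*([s]+\dv(g\eta^m))=0$.
\end{proof}

\section{Singularities}\label{singularities}

\begin{theorem}\label{sing}
Assume \textup{(a)}, \textup{(b)}, and \textup{(c)}. If $(X,\Delta)$ is lc and
$-(K_X+\Delta)$ is semiample, then $Z$ is log canonical. If $(X,\Delta)$ is log
Fano, then $Z$ is log terminal.
\end{theorem}

We recall the definitions \cite[\S2.3]{KM}. Let $(V,\Gamma)$ be a pair. A divisor
over $V$ is a prime divisor $E$ on a normal variety with a birational morphism to
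$V$, and its center is the image of its generic point. If $\omega$ is a rational
$m$-canonical form whose divisor on $V$ equals $-m\Gamma$ near the center, then the
log discrepancy $A_{V,\Gamma}(E)$ is given by
\begin{equation}\label{logdisc}
mA_{V,\Gamma}(E)=m+\ord_E(\omega).
\end{equation}
The pair is lc if all log discrepancies are nonnegative, and klt if they are all
positive. When $\Gamma=0$ we write $A_V$, and call $V$ log canonical or log terminal
respectively.

We need two classical lemmas, the second due to Zariski and Abhyankar. We include
their proofs.

\begin{lemma}\label{pole}
A form $\dlog f$ has at most a simple pole along any prime divisor $E$ of a normal
variety.
\end{lemma}

\begin{proof}
Write $f_i=\pi^{c_i}e_i$, where $\pi$ is a uniformizer and $e_i$ is a unit at the
generic point of $E$. Then $df_i/f_i=c_i\,d\pi/\pi+de_i/e_i$. The second summand is
regular, and $d\pi/\pi$ occurs at most once in each nonzero term of the wedge
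product.
\end{proof}

\begin{lemma}\label{restrict}
Let $E$ be a divisor over $Z$. The restriction $w$ of $\ord_E$ to $k(X)$ is either
trivial or equal to $c\ord_F$, where $c>0$ and $F$ is a divisor over $X$.
\end{lemma}

\begin{proof}
Suppose $w$ is nontrivial, with valuation ring $\cO_w$ and residue field
$\kappa\subset k(E)$. Elements of $k(E)$ that are algebraically independent over
$\kappa$ lift to elements of $k(Z)$ that are algebraically independent over $k(X)$,
as one sees on dividing a relation by a coefficient of least value. So $k(E)$ has
transcendence degree at most $r$ over $\kappa$. Since $\dim E=n+r-1$, there are
$y_1,\ldots,y_{n-1}\in\cO_w$ whose residues are algebraically independent over $k$.

As $X$ is complete, it has an affine open set $\Spec S$ with $S\subset\cO_w$. Let
$S'\subset\cO_w$ be the normalization of $S[y_1,\ldots,y_{n-1}]$. The prime ideal
$\mathfrak p=\{f\in S':w(f)>0\}$ is nonzero and $\dim S'/\mathfrak p\geq n-1$, so it
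defines a divisor $F$ over $X$. The valuation $w$ vanishes on the units of
$S'_{\mathfrak p}$ and is positive on a uniformizer, so $w=c\ord_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
By Lemmas \ref{charts} and \ref{form}, $Z$ is normal and $K_Z$ is $\Q$-Cartier. Fix a
trivializing $h$. Take $m$ as in (c), so divisible that $m\Delta$ is integral and
$L=-m(K_X+\Delta)$ is Cartier and base point free. In the log Fano case we also take
$m$ so large that $|L-[h]|$ is nonempty.

Let $E$ be a divisor over $Z$ and put $v=\ord_E$, so that $v\geq0$ on $R$. Given
$M\in|L|$ and a tuple $x=(x_1,\ldots,x_n)$ in $k(X)^*$ with $\dlog x\neq0$, apply
Lemma \ref{form} to $N=m\Delta+M$ and $\eta=\dlog x$. Then $s\in R$, since $N$ is
effective. By \eqref{logdisc} and Lemma \ref{pole},
\begin{equation}\label{key}
mA_Z(E)=m+\ord_E\bigl(s\,g\,(\dlog x\wedge\dlog t)^m\bigr)\geq v(s)+v(g).
\end{equation}
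We now choose $M$ and $x$ according to the two cases of Lemma \ref{restrict}.

Suppose first that $v=c\ord_F$ on $k(X)$. Choose $M$ missing the center of $F$ on
$X$. Let $x$ be local coordinates at a general point of $F$, with $F=\{x_1=0\}$, so
that $\ord_F(\dlog x)=-1$. The form $g(\dlog x)^m$ has divisor $-m\Delta$ near the
center of $F$, so \eqref{logdisc} gives $\ord_F(g)=mA_{X,\Delta}(F)$. Since
$v(s)\geq0$, inequality \eqref{key} yields
\[
A_Z(E)\geq c\,A_{X,\Delta}(F).
\]
This is nonnegative, and it is positive if $(X,\Delta)$ is klt.

Suppose next that $v$ is trivial on $k(X)$. Then $v(g)=0$ for any $M$ and $x$, so
$A_Z(E)\geq0$. In the log Fano case choose $M\geq[h]$. Then $s/h\in R$, so
\eqref{key} gives $mA_Z(E)\geq v(h)$, and we are done if $v(h)>0$. If $v(h)=0$, the
center of $E$ lies in the smooth open set $Z_h$, and so $A_Z(E)\geq1$.
\end{proof}

\begin{example}
Let $X\subset\mathbb P^{n+1}$ be a smooth hypersurface of degree $d\leq n+2$, and let
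$r=1$ with $D_1$ a hyperplane section. Then $Z$ is the affine cone over $X$. If $E$
is the exceptional divisor of the blowup of the vertex, then $v$ is trivial on
$k(X)$. For $\Delta=0$ and $m=1$ the element $s$ has degree $n+2-d$, so \eqref{key}
reads $A_Z(E)\geq n+2-d$. By adjunction this is an equality.
\end{example}

\section{Mori Dream Spaces}\label{mds}

We return to $k=\C$. A $\Q$-factorial normal projective variety $X$ is a Mori Dream
Space if $\Pic(X)$ is finitely generated, $\Pic(X)_\Q=N^1(X)_\Q$, and the ring of
Definition \ref{coxring} is finitely generated for some Cartier divisors forming a
basis of $\Pic(X)_\Q$ \cite[Prop.~2.9]{HK}.

Every Cox ring $R$ of such an $X$ is finitely generated, by the following standard
argument. For $e$ sufficiently divisible, the part $R'$ of $R$ with degrees in
$e\Z^r$ is the ring of invariants of a finite group acting on the ring just
mentioned, so it is finitely generated. If $z\in R$ is a monomial of degree $a$, then
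multiplication by $z^{e-1}$ embeds the part of $R$ with degrees in $a+e\Z^r$ as an
ideal of $R'$. Hence $R$ is a finite $R'$-module.

The results we quote are these.
\begin{enumerate}
\item[(i)] If $(X,\Delta)$ is a $\Q$-factorial log Fano pair, then $X$ is a Mori
Dream Space \cite[Cor.~1.3.2]{BCHM}.
\item[(ii)] Complex log terminal singularities are rational, and hence
Cohen-Macaulay \cite[Thms.~5.22 and 5.10]{KM}.
\item[(iii)] The Picard group of a smooth complex Fano variety is free of finite
rank \cite[Prop.~2.1.2]{IP}.
\end{enumerate}

\begin{proof}[Proof of Theorems \ref{main} and \ref{maincy}]
In both theorems $X$ is a Mori Dream Space, by (i) or by hypothesis, so (a) holds.
Conditions (b) and (c) hold because the $D_i$ generate a subgroup of finite index in
$\Cl(X)$. By Lemma \ref{charts} and Theorem \ref{sing}, $Z$ is normal and log
canonical, which proves Theorem \ref{maincy}. In the log Fano case $Z$ is log
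terminal by Theorem \ref{sing} and Cohen-Macaulay by (ii), which proves Theorem
\ref{main}(1).

If $X$ is smooth and Fano, the $D_i$ generate $\Cl(X)$ by (iii). So Lemma \ref{form}
applies with $m=1$, and $K_Z\sim0$. Being Cohen-Macaulay, $Z$ is therefore
Gorenstein. Its log discrepancies are positive, and by \eqref{logdisc} with $m=1$
they are integers. Thus they are at least $1$, and $Z$ is canonical.
\end{proof}

\end{document}
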